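\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf Ill-posedness of solids without shear modulus\\ in a flat universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

A solid with vanishing shear modulus differs from a perfect fluid only through nonlinear terms. Two families of such solids, radiation-like and dark energy-like, were found by M\'esz\'aros in second order cosmological perturbation theory. We treat this kind of matter without truncating its field equations. The dark energy-like family collapses to the cosmological constant, whereas the radiation-like family exists to all orders and has members whose wave speeds are real and subluminal at all small strains. Our main result excludes these members too. For every analytic equation of state with zero shear modulus, positive energy density and enthalpy, and sound speed $0<c_s\leq1$, the initial value problem coupled to gravity is well posed at the flat Friedmann universe only if the matter is a perfect fluid. In every other case there are exact smooth solutions whose initial data tend to the Friedmann data with all derivatives, while second derivatives of the strain become arbitrarily large in arbitrarily short time. When the wave speeds are real, the cause is a parametric resonance in which sound amplifies shear waves at a rate independent of its own amplitude.

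\tableofcontents

\section{Introduction}\label{sec:1}

Relativistic elastic matter \cite{carter} has served in cosmology as a model of the dark sector \cite{bucher,beltran}, as a source of inflation \cite{endlich}, and as a component of the radiation era \cite{balek}. In the linear theory it is distinguished from a perfect fluid by its shear modulus alone. M\'esz\'aros \cite{meszaros} studied what remains of a solid when this modulus vanishes. He required the ratio
\begin{equation}\label{eq:ratio}
\widetilde w=\frac{T_i{}^i/3}{-T_0{}^0}
\end{equation}
to be independent of the coordinates, up to the second order in perturbations of the flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe. The outcome was two families, with pressure to energy density ratios $w=1/3$ and $w=-1$, each with one free cubic coefficient $\nu$. Higher orders, other values of $w$ and a non-perturbative treatment were left open.

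We take up these three problems together, by asking which solids with zero shear modulus evolve continuously from their initial data. The existence theory of relativistic elasticity does not answer this. It relies on a positive linear elastic response, from the work of Beig and Schmidt \cite{beig} to the recent theory of LeFloch \cite{lefloch}. The latter work notes that a vanishing wave speed produces a Jordan block in the equations. However, the same block is present for a perfect fluid written in body coordinates, and the perfect fluid is well posed. Nor is it enough to inspect the wave speeds, as an example in section \ref{sec:2} will show.

The answer is that only the perfect fluid survives, and the reason can be described briefly. Without a shear modulus, the speed of shear waves is produced entirely by the strain. A sound wave of frequency $\omega$, however weak, can therefore modulate this speed by a factor of order one. Shear waves of suitable wavelength then grow at a rate proportional to $\omega$. Since the rate does not depend on the amplitude of the sound wave, it can be made arbitrarily large while the initial data tend to the FLRW data with all their derivatives.

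Several ingredients have precedents. Colombini and Spagnolo \cite{colombini} used resonance to construct a linear wave equation, with a prescribed degenerate speed, which is ill posed in $C^\infty$. In our problem the oscillating speed has to be generated by the nonlinear equations themselves, and the reaction of the growing wave on it has to be controlled. For imaginary speeds we adapt the method of M\'etivier \cite{metivier}. Other known pathologies are low regularity ill-posedness of elastic waves due to shocks \cite{an}, loss of regularity in one-dimensional degenerate quasilinear wave equations \cite{hu}, and strong coupling of the quantized medium as its shear speed tends to zero \cite{enrw}. Solids with traceless stress-energy tensor were classified in \cite{esposito}, see also \cite{baggioli}, and we do not claim that classification as new. To our knowledge, the characterization of perfect fluids proved here has not appeared before.

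The argument has three parts:
\begin{itemize}
\item Section \ref{sec:2} gives the equation of state to all orders, determines what becomes of the two families of \cite{meszaros}, and states the main result.
\item Section \ref{sec:3} reduces the Einstein and matter equations for plane waves to an exact first order system and solves its constraints.
\item Sections \ref{sec:4} and \ref{sec:5} construct the growing solutions, for imaginary and for real shear speed respectively.
\end{itemize}
Section \ref{sec:6} discusses the scope of the result, and appendix \ref{app:a} derives the reduced equations. The signature is $(-,+,+,+)$, and both the speed of light and $8\pi G$ are set to one.

\section{Equation of state to all orders}\label{sec:2}

The solid is described by body coordinates $\phi^I$ and the action
\begin{equation}\label{eq:action}
\int\Big(\frac12R-\rho(B)\Big)\sqrt{-g}\,d^4x,\qquad B^{IJ}=g^{\mu\nu}\phi^I_{,\mu}\phi^J_{,\nu}.
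\end{equation}
We assume that $\rho$ is rotationally invariant and real analytic on a connected neighbourhood of a range of unsheared states $B^{IJ}\propto\delta^{IJ}$. Analyticity corresponds to the power series used in \cite{meszaros}. Write the eigenvalues of $B$ as $n_i^2=e^{2\xi_i}$, and put
\begin{equation}
\bar\xi=\tfrac13(\xi_1+\xi_2+\xi_3),\qquad \hat\xi_i=\xi_i-\bar\xi,\qquad \rho_i=\frac{\partial\rho}{\partial\xi_i}.
\end{equation}
The principal pressures are $p_i=\rho_i-\rho$. Expansion in the shear strain $\hat\xi$ gives
\begin{equation}\label{eq:eos}
\rho=\bar\rho(\bar\xi)+\mu(\bar\xi)\sum_i\hat\xi_i^2+\sum_{k\geq3}P_k(\bar\xi;\hat\xi),
\end{equation}
where $P_k$ is a symmetric homogeneous polynomial of degree $k$ in $\hat\xi$. The pressure and the sound speed of unsheared matter are defined by $\bar\rho+\bar p=\frac13d\bar\rho/d\bar\xi$ and $c_s^2=d\bar p/d\bar\rho$.

The function $\mu$ is the shear modulus, and from now on $\mu\equiv0$. The matter is a perfect fluid precisely when all $P_k$ vanish identically. Otherwise we denote by $m\geq3$ the lowest degree for which $P_m\not\equiv0$. The two families of \cite{meszaros} differ from a fluid by $-\frac14\bar\rho(\nu-\nu_{\rm fl})$ times the trace of the cube of the traceless part of $\delta B$, where $\nu_{\rm fl}=-\frac23(w+1)$. In our variables this means
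\begin{equation}\label{eq:cubic}
P_3=-2\bar\rho\,(\nu-\nu_{\rm fl})\sum_i\hat\xi_i^3 .
\end{equation}

\subsection{Radiation-like and dark energy-like solids}\label{sec:21}

Let $\rho>0$. In a frame boosted with rapidity $\beta$ along the $i$-th principal axis, the ratio (\ref{eq:ratio}) is
\begin{equation}\label{eq:boost}
\widetilde w=\frac13+\frac{T_\mu{}^\mu}{3(\rho+\rho_i\sinh^2\beta)},\qquad T_\mu{}^\mu=\rho_1+\rho_2+\rho_3-4\rho .
\end{equation}
It can be independent of the frame only if $T_\mu{}^\mu=0$ or if all $\rho_i$ vanish. Either condition is also sufficient, the second because it gives $T_{\mu\nu}=-\rho g_{\mu\nu}$. The two conditions define disjoint closed sets of states, so by connectedness one of them holds everywhere. Hence
\begin{equation}\label{eq:two}
\rho=e^{4\bar\xi}\varphi(\hat\xi)\qquad\text{or}\qquad\rho=\text{const.}
\end{equation}

The first possibility is the conformal solid of \cite{esposito}. It has zero shear modulus whenever $\varphi$ has no quadratic term, so the radiation-like family extends to all orders for every $\nu$. The second possibility leaves no room for a dark energy-like solid with $\nu\neq0$. For such a solid $\rho_i$ is of the second order in the strain, so the offending term $\rho_i\sinh^2\beta$ is of the fourth order. This is why it does not appear in \cite{meszaros}.

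\subsection{A solid with real and subluminal wave speeds}\label{sec:22}

Consider the radiation-like equation of state
\begin{equation}\label{eq:example}
\rho=J^{4/3}+J^{-2/3}Q^2,\qquad J=\sqrt{\det B},\qquad Q=\big(\tfrac13\operatorname{Tr}B\big)^{3/2}-J .
\end{equation}
Here $Q\geq0$, with equality only for unsheared states. We have $\mu=0$, $m=4$ and $P_4=\bar\rho\,(\sum_i\hat\xi_i^2)^2$.

In the rest frame $B=\Phi\Phi^T$ with $\Phi=(\phi^I_{,i})$. The squared wave speeds in a unit direction $\mathbf k$ are the eigenvalues of the quadratic form $\pi\mapsto\frac{d^2}{dt^2}\rho(\Phi+t\,\pi\otimes\mathbf k)|_{t=0}$ relative to the inertia matrix $2\partial\rho/\partial B^{IJ}$, which is positive definite at small shear. Along the line $\Phi+t\,\pi\otimes\mathbf k$ the determinant $J$ is affine, and so $Q$ has positive second derivative. The function $J^{-2/3}Q^2$ increases with $Q\geq0$. It is convex in $(J,Q)$, since its Hessian has positive trace and determinant $\frac49Q^2J^{-10/3}$. Thus the squared speeds are nonnegative, and they are positive when $Q>0$. At small shear they are close to $\frac13,0,0$.

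This solid therefore has no ghost, no gradient instability and no superluminal wave near the FLRW states. Nevertheless, the following result applies to it.

\subsection{Main result}

Let $u$ be the four-velocity of the matter. We measure the strain and its derivatives by the scalar and the two timelike vector fields
\begin{equation}\label{eq:invariant}
\eta=\frac{B^{12}}{B^{11}},\qquad Y_\pm=u\pm\frac{\nabla\phi^1}{2\sqrt{B^{11}}},
\end{equation}
which do not depend on the space-time coordinates. In the FLRW universe $\phi^I=x^I$ and $\eta=0$. Space is a torus $\mathbb T^3$ of arbitrary side, on which $\phi^I-x^I$ is periodic. Initial data consist of the induced metric, the extrinsic curvature, the fields $\phi^I$ and their normal derivatives.

\medskip
\noindent{\bf Theorem.} {\it Suppose that the equation of state (\ref{eq:eos}) has $\mu\equiv0$ and is not that of a perfect fluid. Fix an instant of an expanding flat FLRW solution at which
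\begin{equation}\label{eq:hyp}
\bar\rho>0,\qquad\bar\rho+\bar p>0,\qquad0<c_s^2\leq1 .
\end{equation}
Then the field equations of (\ref{eq:action}) have a sequence of smooth solutions on $[0,\tau_j]\times\mathbb T^3$, with $\tau_j\to0$, such that
\begin{itemize}
\item[(i)] their initial data converge in $C^\infty$ to the FLRW data at that instant;
\item[(ii)] $g_{\mu\nu}$ and $B^{IJ}$ converge uniformly to their FLRW values at that instant;
\item[(iii)] $\max\big(|Y_+Y_+\eta|+|Y_-Y_-\eta|\big)\to\infty$.
\end{itemize}}

No such sequence exists for a perfect fluid obeying (\ref{eq:hyp}). Indeed, smooth data for the Einstein--Euler equations have a geometrically unique development, and data converging in $C^\infty$ give solutions converging in $C^\infty$ on a common time interval \cite{choquet}. The $\phi^I$ are constant along the flow, so they converge too, and the scalars in (iii) tend to zero. We call the problem \emph{well posed at FLRW} when it has these properties of existence, uniqueness and continuity there. The theorem then says that, under (\ref{eq:hyp}), matter with zero shear modulus is well posed at FLRW if and only if it is a perfect fluid. No condition on $\widetilde w$ is imposed, and $w$ need not be constant.

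\section{Plane waves in flat universe}\label{sec:3}

By analyticity, the polynomial $P_m(\bar\xi;\cdot)$ vanishes only for isolated values of $\bar\xi$. The FLRW data depend continuously on the instant, so by a diagonal argument it suffices to treat the other instants. A constant rescaling of coordinates and body coordinates makes the initial scale factor equal to one. Thus we assume $\bar\xi=0$ initially and $P_m(0;\cdot)\neq0$, and we call the side of the torus $L$.

We look for solutions of the form
\begin{equation}\label{eq:ansatz}
ds^2=a_1^2(-d\tau^2+dx^2)+a_2^2(dy-A)^2+a_3^2dz^2,\qquad\phi^I=(X,y,z),
\end{equation}
where the functions $a_i$, $X$ and the one-form $A$ live on the $(\tau,x)$ cylinder. Define $n$, $\beta$, $\theta$, $v$ and $\eta$ by
\begin{equation}
\begin{gathered}
dX=na_1(\cosh\beta\,dx-\sinh\beta\,d\tau),\qquad\theta=a_1(\cosh\beta\,d\tau-\sinh\beta\,dx),\\
A=v\,\theta+\eta\,dX .
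\end{gathered}
\end{equation}
The basis dual to $(\theta,dX)$ is
\begin{equation}
D_0=\frac{\cosh\beta\,\partial_\tau+\sinh\beta\,\partial_x}{a_1},\qquad D_1=\frac{\sinh\beta\,\partial_\tau+\cosh\beta\,\partial_x}{na_1},
\end{equation}
and the nonzero components of the body metric are
\begin{equation}\label{eq:B}
B^{11}=n^2,\quad B^{12}=n^2\eta,\quad B^{22}=a_2^{-2}-v^2+n^2\eta^2,\quad B^{33}=a_3^{-2}.
\end{equation}
In particular, $\eta$ is the scalar in (\ref{eq:invariant}). Since $\rho$ is even in $\eta$ and in $v$, the coefficients
\begin{equation}
\mathcal G=\frac{a_2a_3}{n\eta}\frac{\partial\rho}{\partial\eta},\qquad\mathcal I=-\frac{a_2a_3}{nv}\frac{\partial\rho}{\partial v},\qquad c^2=\frac{\mathcal G}{\mathcal I}
\end{equation}
are analytic near the initial FLRW state, where $\mathcal I=\bar\rho+\bar p$ and $\mathcal G=0$. Appendix \ref{app:a} shows that the shear variables obey the exact equations
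\begin{align}
D_0\eta-D_1v&=-kv+\frac{2E}{na_2^3a_3},\label{eq:s1}\\
D_0(\mathcal Iv)-D_1(\mathcal G\eta)&=-k\,\mathcal G\eta,\label{eq:s2}\\
D_0E=-\mathcal G\eta,\qquad D_1E&=-\mathcal Iv.\label{eq:s3}
\end{align}
Here $E$ is the gravitational momentum conjugate to $A$, and $k$ is defined by $d\theta=k\,\theta\wedge dX$. The last equation in (\ref{eq:s3}) is a constraint.

With $\partial_\pm=\partial_\tau\pm\partial_x$, collect the unknowns as
\begin{equation}
U=(W,V),\qquad W=(\ln a_i,\ \partial_\pm\ln a_i,\ \ln n,\ \beta),\qquad V=(\eta,v,E).
\end{equation}
The FLRW solution is denoted by $\bar U(\tau)=(\bar W(\tau),0)$, and $\partial$ stands for either of $\partial_\tau$, $\partial_x$. The full evolution equations have the form
\begin{equation}\label{eq:system}
\partial_\tau U+M(U)\,\partial_xU=S(U).
\end{equation}
They preserve the constraints and have the following properties, also derived in appendix \ref{app:a}.
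\begin{itemize}
\item[(a)] $M$ and $S$ are analytic near $\bar U(0)$, and the system is invariant under $V\to-V$.
\item[(b)] $M$ is block diagonal. There are real $1\times1$ blocks for the nine metric variables and for $E$, and one $4\times4$ block for $(\ln n,\beta,\eta,v)$.
\item[(c)] At $V=0$ the large block splits into a shear part, with characteristic directions $D_0\pm cD_1$, and a sound part. At $\bar U(0)$ the principal terms of the sound part are $\partial_\tau\ln n+\partial_x\beta$ and $\partial_\tau\beta+c_s^2\partial_x\ln n$.
\end{itemize}

At $\bar U(0)$ the large block has eigenvalues $\pm c_s,0,0$. The two sound eigenvalues therefore stay real and simple nearby, and they and their eigenvectors are analytic. Dividing them out of the characteristic polynomial leaves a quadratic whose coefficients are analytic and even in $V$. By (c), its discriminant is
\begin{equation}\label{eq:disc}
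4c^2\big(1+O(|U-\bar U(0)|)\big)+O(|V|^2).
\end{equation}
We call the open set where (\ref{eq:disc}) is positive the hyperbolic region. There $M$ is smoothly diagonalizable over the reals, so (\ref{eq:system}) is symmetrizable. We will use the standard theorem for such systems \cite{majda}: smooth periodic data have a local smooth solution, which can be continued as long as $U$ stays in a compact subset of the region and $\partial U$ stays bounded.

\subsection{Speed of shear waves}

From now on $\xi=(\ln n,-\ln a_2,-\ln a_3)$ and $n_i=e^{\xi_i}$, which agrees with section \ref{sec:2} when $V=0$. Switching on $\eta$ in (\ref{eq:B}) preserves the determinant of the upper $2\times2$ block and raises its trace by $n_1^2\eta^2$. To leading order it shifts the first two logarithmic strains by $\pm n_1^2\eta^2/[2(n_1^2-n_2^2)]$. Switching on $v$ shifts the second one by $-v^2/(2n_2^2)$. Consequently
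\begin{equation}
c^2\big|_{V=0}=\frac{n_1^2n_2^2}{\rho_2}\,\frac{\rho_1-\rho_2}{n_1^2-n_2^2}.
\end{equation}
The physical speed is $c/n_1$, in agreement with \cite{karlovini}. Inserting (\ref{eq:eos}), we find
\begin{equation}\label{eq:speed}
\begin{gathered}
c^2=q(\xi)+O\big(|\bar\xi|\,|\hat\xi|^{m-2}+|\hat\xi|^{m-1}+|V|^2\big),\\
q(\xi)=\frac{(\partial_{\xi_1}-\partial_{\xi_2})P_m(0;\hat\xi)}{2(\bar\rho+\bar p)(\xi_1-\xi_2)},
\end{gathered}
\end{equation}
with $\bar\rho+\bar p$ taken at $\bar\xi=0$. The remainder is a convergent power series and may be differentiated term by term.

The function $q$ is a homogeneous polynomial of degree $m-2\geq1$. It depends only on $\hat\xi$ and is symmetric in $\xi_1,\xi_2$. It is not zero: otherwise symmetry would make the three derivatives of $P_m(0;\hat\xi)$ equal, and since their sum vanishes, $P_m(0;\cdot)$ would vanish. Moreover,
\begin{equation}\label{eq:dq}
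\partial_{\xi_1}q\not\equiv0 .
\end{equation}
Indeed, if this derivative vanished, so would $\partial_{\xi_2}q$ by symmetry, and then $\partial_{\xi_3}q$ because the three add up to zero. Property (\ref{eq:dq}) says that a longitudinal compression always modulates the shear speed.

For the radiation-like solid (\ref{eq:cubic}) we obtain $q=\frac94(\nu+\frac89)\hat\xi_3$, which takes both signs unless $\nu=-\frac89$. For the example (\ref{eq:example}) we obtain $q=\frac32\sum_i\hat\xi_i^2$.

\subsection{Initial data}\label{sec:32}

At $\tau=0$ we take
\begin{equation}\label{eq:data}
\ln a_i=-\epsilon b_i,\quad\partial_\tau\ln a_1=\mathcal H_\parallel,\quad\partial_\tau\ln a_2=\partial_\tau\ln a_3=\mathcal H_\perp,\quad E=0,
\end{equation}
with constants $b_i$ and small $\epsilon>0$. We prescribe three small periodic functions: $X-x$, $\eta$, and a function $\Pi$ of zero mean. The remaining data are determined by
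\begin{gather}
na_1\cosh\beta=\partial_xX,\qquad n\mathcal Iv=\mathcal G\eta\tanh\beta,\qquad T_{\tau x}=\Pi,\label{eq:c1}\\
-2\partial_x\mathcal H_\perp=\Pi,\qquad2\mathcal H_\parallel\mathcal H_\perp+\mathcal H_\perp^2=T_{\tau\tau},\label{eq:c2}
\end{gather}
where the components of $T$ refer to the basis $(d\tau,dx,dy-A,dz)$. These equations contain all the constraints, see appendix \ref{app:a}.

At the FLRW state, the Jacobian of (\ref{eq:c1}) with respect to $(n,v,\beta)$ is diagonal, with entries $1$, $\bar\rho+\bar p$ and $-(\bar\rho+\bar p)$. Hence $n$, $v$ and $\beta$ are analytic functions of $(\epsilon b,\partial_xX,\eta,\Pi)$, with $n$ and $\beta$ even in $\eta$. The first equation in (\ref{eq:c2}) has a periodic solution with mean $\sqrt{\bar\rho/3}>0$, and the second then gives $\mathcal H_\parallel$ algebraically. The constraints are thus solved exactly, and $U(0)\to\bar U(0)$ in $C^l$ whenever $\epsilon$, $\partial_xX-1$, $\eta$ and $\Pi$ tend to zero in $C^l$.

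\subsection{From first to second derivatives}\label{sec:33}

Both constructions will end in the same way. Suppose that a family of solutions close to $\bar U(0)$ satisfies, for positive parameters $\delta$, $K$ and a fixed constant $C$,
\begin{equation}\label{eq:crit}
|\eta|\leq\frac{C\delta}K\ \text{ everywhere},\quad|\partial\eta|=o(\delta)\ \text{ at }\tau=0,\quad|\partial\eta|\geq\frac\delta C\ \text{ at some point}.
\end{equation}
On functions of $(\tau,x)$ the fields $Y_\pm$ act as $(1-a_2^2v^2)^{-1/2}D_0\pm\frac n2D_1$, which is close to $\partial_\tau\pm\frac12\partial_x$. At the point in (\ref{eq:crit}) one of them, say $Y$, therefore has $|Y\eta|=\delta'\geq\delta/(4C)$.

Follow the integral curve of $Y$ from this point to the past. The value of $|Y\eta|$ must fall to $\delta'/2$ within parameter distance $16C^2/K$. Otherwise either the curve would reach $\tau=0$ with $|Y\eta|>\delta'/2$, or $\eta$ would change along it by more than $2C\delta/K$, and both contradict (\ref{eq:crit}). The mean value theorem now gives
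\begin{equation}\label{eq:second}
\max|YY\eta|\geq\frac{\delta K}{128\,C^3}.
\end{equation}

It therefore suffices to construct, for each integer $N\geq4$, solutions satisfying (\ref{eq:crit}) with $\delta K\to\infty$, with duration tending to zero, and with $U-\bar U(0)$ arbitrarily small both uniformly and, at $\tau=0$, in $C^{N-1}$. Choosing one such solution for each $N$ gives the sequence in the theorem. Since $q\neq0$, at least one of the next two sections applies.

\section{Shear waves with imaginary speed}\label{sec:4}

Assume that $q(b)<0$ for some $b$. We use a shrinking radius of analyticity, as in \cite{metivier}. Fix $N$ and an arbitrarily small $\epsilon$. Constants in this section may depend on both.

Take $X=x$ and $\Pi=0$ in subsection \ref{sec:32}, so that $\beta=v=0$ initially. For $\eta=0$ the data are homogeneous and generate a solution $U_b(\tau)$ with $V=0$. By (\ref{eq:speed}) it has $c^2<0$ at $\tau=0$. The matrix $M_0=M(U_b(0))$ is therefore diagonalizable, and its eigenvalues are real except for a pair $\pm i\gamma$, $\gamma>0$, in the $(\eta,v)$ block. Now take instead
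\begin{equation}
\eta|_{\tau=0}=K^{-N}\cos Kx,\qquad K\in\frac{2\pi}L\mathbb N,\quad K\to\infty .
\end{equation}
These data tend to $U_b(0)$ in $C^{N-1}$. The difference $Z=U-U_b$ has to solve
\begin{equation}\label{eq:Z}
\partial_\tau Z+M_0\partial_xZ=\mathcal N\equiv\big[M_0-M(U_b+Z)\big]\partial_xZ+S(U_b+Z)-S(U_b).
\end{equation}

For $Z=\sum_lZ_le^{ilKx}$ and $r\geq0$ put $\|Z\|_r=\sum_le^{r|l|}|Z_l|$, where $|\cdot|$ is the sum of the moduli of the components in an eigenbasis of $M_0$. On scalar functions this is an algebra norm. Expanding $M$ and $S$ in power series, we get for small $\tau$ and $\|Z\|_r$
\begin{equation}\label{eq:N}
\|\mathcal N\|_r\leq C\big(\tau+\|Z\|_r\big)\|\partial_xZ\|_r+C\|Z\|_r ,
\end{equation}
with $C$ independent of $r$ and $K$. Choose
\begin{equation}
r(\tau)=(N-1)\ln K-(\gamma K+K^{1/2})\tau,
\end{equation}
and define $\tau_1=O(K^{-1}\ln K)$ by $r(\tau_1)=1$. Then $\|Z(0)\|_{r(0)}\leq C/K$, and the right derivative of the norm obeys
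\begin{equation}
\frac d{d\tau}\|Z\|_{r(\tau)}\leq\Big[-K^{-1/2}+C\big(\tau+\|Z\|_r\big)\Big]\|\partial_xZ\|_r+C\|Z\|_r .
\end{equation}
For large $K$ the bracket is negative as long as $\tau\leq\tau_1$ and $\|Z\|_r=O(1/K)$. By continuity, $\|Z\|_{r(\tau)}\leq2C/K$ on $[0,\tau_1]$. The same estimate holds for every truncation of (\ref{eq:Z}) to finitely many Fourier modes. Since $r\geq1$, the Arzel\`a--Ascoli theorem gives a subsequence of truncations converging to a smooth solution on $[0,\tau_1]$ with the same bound.

It remains to show that this solution grows. Using $\|\partial_xZ\|_{r-1}\leq K\|Z\|_r$ in (\ref{eq:N}), we have $\|\mathcal N\|_{r-1}\leq CK^{-1}\ln K$. For the first Fourier mode this means $|\mathcal N_1|\leq CK^{-N}e^{\gamma K\tau}\ln K$. Duhamel's formula then yields
\begin{equation}
\eta_1(\tau)=\tfrac12K^{-N}\cosh(\gamma K\tau)+O\big(K^{-N-1}e^{\gamma K\tau}\ln^2K\big).
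\end{equation}
At the final time $K^{-N}e^{\gamma K\tau_1}=(e^{-1}+o(1))/K$, so $\max|\partial_x\eta|\geq K|\eta_1(\tau_1)|$ is bounded away from zero. On the other hand, $|\eta|\leq C/K$ everywhere and $\partial\eta=O(K^{1-N})$ initially.

Thus (\ref{eq:crit}) holds with $\delta=1$. Taking first $\epsilon$ small and then $K$ large proves the theorem whenever $q$ takes a negative value.

\section{Shear waves with real speed}\label{sec:5}

Assume now that $q$ takes a positive value. We will send a weak sound wave through slightly sheared matter and follow a much weaker shear wave. The solution will remain in the hyperbolic region throughout.

\subsection{Resonant profile}

By (\ref{eq:dq}) there is a segment parallel to the $\xi_1$ axis on which $\sqrt q$ is strictly monotonic, with end values $0<\chi_1<\chi_2$. Let a point move along this segment with period one. Write its position as $b+(F(s),0,0)$, where $F$ has zero mean, and put
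\begin{equation}
\chi(s)^2=q\big(b_1+F(s),b_2,b_3\big),\qquad\kappa=\frac\pi2\Big(\frac1{\chi_1}+\frac1{\chi_2}\Big),\qquad\Lambda=\ln\frac{\chi_2}{\chi_1}.
\end{equation}
The shear wave will be compared with the oscillator
\begin{equation}\label{eq:hill}
\psi_1'=\kappa\psi_2,\qquad\psi_2'=-\kappa\chi^2\psi_1 .
\end{equation}

First let $\chi=\chi_2$ for $0<s<\pi/(2\kappa\chi_2)$ and $\chi=\chi_1$ for the rest of the period. This is the square wave of Meissner \cite{meissner}. Each stage is a quarter of an oscillation, so the monodromy matrix is
\begin{equation}
\begin{pmatrix}0&1/\chi_1\\-\chi_1&0\end{pmatrix}
\begin{pmatrix}0&1/\chi_2\\-\chi_2&0\end{pmatrix}
=-\begin{pmatrix}e^\Lambda&0\\0&e^{-\Lambda}\end{pmatrix}.
\end{equation}
Now replace the two jumps by short, smooth, monotonic transitions. The monodromy matrix has unit determinant and depends continuously on $\chi^2\in L^1$. Its eigenvalues are therefore $-e^{\pm\lambda}$, with $\lambda$ as close to $\Lambda$ as we wish, and its eigenvectors are close to the axes. Given $N\geq4$, we fix transitions so short that
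\begin{equation}\label{eq:sharp}
\Big(\frac\Lambda\lambda-1\Big)N\Big(1+\frac{N(m-2)}2\Big)<\frac14,
\end{equation}
and that the solution starting from $(\psi_1,\psi_2)=(1,0)$ at $s=0$ satisfies
\begin{equation}\label{eq:lower}
|\psi_1(l)|\geq\tfrac12e^{\lambda l},\qquad l=0,1,2,\dots
\end{equation}

In terms of $\zeta=\chi^{1/2}\psi_1+i\chi^{-1/2}\psi_2$, the oscillator reads
\begin{equation}\label{eq:zeta}
\zeta'=-i\kappa\chi\zeta+\sigma\bar\zeta,\qquad\sigma=\frac{\chi'}{2\chi},\qquad\int_0^1|\sigma|\,ds=\Lambda .
\end{equation}
In particular $|\zeta|'\leq|\sigma||\zeta|$, so $\lambda\leq\Lambda$. The purpose of (\ref{eq:sharp}) is to make the true growth rate almost equal to this elementary upper bound, which will also govern the errors.

Let $\omega\to\infty$ through multiples of $c_s/L$, and set
\begin{equation}\label{eq:param}
\epsilon=\omega^{-N},\quad c_0=\epsilon^{(m-2)/2},\quad K=\frac{\kappa\omega}{c_0}+O(1)\in\frac{2\pi}L\mathbb N,\quad\tau_*=\frac{N\ln K}{\lambda\omega}.
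\end{equation}
Constants below may depend on $N$ and $F$, but not on $\omega$. For large $\omega$,
\begin{equation}\label{eq:sizes}
c_0^2\leq\epsilon,\qquad c_0\leq\omega^{-2},\qquad\tau_*=O(\omega^{-1}\ln\omega),\qquad e^{(\Lambda-\lambda)\omega\tau_*}\leq\omega^{1/4},
\end{equation}
where the last inequality follows from (\ref{eq:sharp}). In subsection \ref{sec:32} we use the above $b$ and $\epsilon$, put $X(0,0)=0$, and choose
\begin{equation}\label{eq:pump}
\begin{gathered}
\partial_xX=1+\epsilon F(-\omega x/c_s),\qquad\Pi=-(\bar\rho+\bar p)\,c_s\,\epsilon F(-\omega x/c_s),\\
\eta=K^{-N}\cos KX .
\end{gathered}
\end{equation}
These data converge to the FLRW data in $C^{N-1}$. Since $K^{2-2N}\leq\epsilon^2$, equations (\ref{eq:c1}) and (\ref{eq:c2}) give, at $\tau=0$,
\begin{equation}\label{eq:init}
\begin{gathered}
\partial_x^l(W-\bar W)=O(\epsilon\omega^l)\quad(l=0,1,2),\qquad v=O(\epsilon c_0^2K^{-N}),\\
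\ln n=\epsilon(b_1+F)+O(\epsilon^2),\qquad\beta=c_s\epsilon F+O(\epsilon^2).
\end{gathered}
\end{equation}
The last two remainders have derivatives $O(\epsilon^2\omega)$.

\subsection{Sound wave and metric}

Put $\delta W=W-\bar W(\tau)$, and let $M_*$ be the part of $M(\bar U(0))$ acting on $W$. Let $W^{\rm lin}$ solve $(\partial_\tau+M_*\partial_x)W^{\rm lin}=0$ with the initial value of $\delta W$. As $M_*$ is constant and diagonalizable over the reals, there is a constant $C_1$ with $|W^{\rm lin}|\leq C_1\epsilon$ and $|\partial_xW^{\rm lin}|\leq C_1\epsilon\omega$. By (c) and (\ref{eq:init}), the components $\ln a_i$ and $\ln n$ of $W^{\rm lin}$ are, respectively,
\begin{equation}\label{eq:lin}
-\epsilon b_i\qquad\text{and}\qquad\epsilon b_1+\epsilon F\big(\omega(\tau-x/c_s)\big)+O(\epsilon^2),
\end{equation}
where the remainder has derivatives $O(\epsilon^2\omega)$.

By (\ref{eq:speed}) and (\ref{eq:disc}), the data lie in the hyperbolic region. They also satisfy strictly the inequalities
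\begin{equation}\label{eq:boot}
|\delta W|\leq2C_1\epsilon,\qquad|\partial_xW|\leq2C_1\epsilon\omega,\qquad|V|\leq c_0^{3/2},\qquad|\partial_xV|\leq c_0 .
\end{equation}
Let $\tau_1$ be the supremum of the times, not exceeding $\tau_*$, up to which a smooth solution exists in the hyperbolic region and satisfies (\ref{eq:boot}). We estimate the solution for $\tau<\tau_1$, with the aim of showing that only the last inequality can be saturated.

By (a), the variables $V$ enter the equations for $W$ at least quadratically. Hence
\begin{equation}\label{eq:dW}
\begin{split}
(\partial_\tau+M_*\partial_x)\delta W&=O\big((\tau+\epsilon)|\partial_xW|+|\delta W|+|V|^2+|V||\partial_xV|\big)\\
&=O(\epsilon\ln\omega).
\end{split}
\end{equation}
Integration along the straight characteristics of $M_*$ gives $\delta W-W^{\rm lin}=O(\epsilon\omega^{-1}\ln^2\omega)$.

For the derivatives we use the exact characteristics, as in \cite{john}. Let $\varsigma(U)$ be one of the nine metric or two sound eigenvalues of $M$, and let $\ell(U)$ be its left eigenvector. In the sound case we normalize its $\ln n$ component to one. The quantity $\varpi=\ell(U)\partial_xU$ satisfies
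\begin{equation}
\begin{split}
(\partial_\tau+\varsigma\partial_x)\varpi={}&\ell\,\big[dS\cdot\partial_xU-(dM\cdot\partial_xU)\partial_xU\big]\\
&+\big[d\ell\cdot\big(S+(\varsigma-M)\partial_xU\big)\big]\partial_xU .
\end{split}
\end{equation}
The coefficients are analytic on a fixed neighbourhood of $\bar U(0)$, because no shear eigenvector is involved. Both $\varpi$ and the right-hand side are invariant under $V\to-V$. The right-hand side is therefore
\begin{equation}
O\big(|\partial_xW|+|\partial_xW|^2+|V||\partial_xV|+|\partial_xV|^2\big)=O(\epsilon\omega),
\end{equation}
and $\varpi$ changes by $O(\epsilon\ln\omega)$ along a characteristic.

Since $\varsigma(U)-\varsigma(\bar U(0))=O(\tau+\epsilon)$, this characteristic deviates from the straight one by $O(\tau_*^2)$. The initial value of $\varpi$ has derivative $O(\epsilon\omega^2)$, so the deviation contributes an error $O(\epsilon\ln^2\omega)$. Finally, $\varpi=\ell(\bar U(0))\partial_xU+O(\epsilon\ln\omega)$, and the eleven covectors $\ell(\bar U(0))$ form a left eigenbasis of $M_*$. We conclude that $\partial_x(\delta W-W^{\rm lin})=O(\epsilon\ln^2\omega)$. Together with (\ref{eq:dW}), and with some room to spare,
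\begin{equation}\label{eq:even}
\delta W=W^{\rm lin}+O(\epsilon\omega^{-1/2}),\qquad\partial\,\delta W=\partial W^{\rm lin}+O(\epsilon\omega^{1/2}).
\end{equation}
The first two inequalities in (\ref{eq:boot}) thus hold with a margin.

We next determine the shear speed. We have $\partial(X-x)=O(\epsilon)$ and $X-x=O(\epsilon\tau_*)$, so within the errors of (\ref{eq:even}) the phase in (\ref{eq:lin}) may be replaced by
\begin{equation}
s=\omega(\tau-X/c_s).
\end{equation}
The background contributes nothing to $\hat\xi$, while $\bar\xi=O(\tau_*)$ and $\partial\bar\xi=O(1)$. By (a) and (\ref{eq:boot}), $\partial V=O(c_0)$. The terms of (\ref{eq:speed}) containing $V$ are then $O(c_0^3)$, with derivatives $O(c_0^{5/2})$. Inserting (\ref{eq:lin}) and (\ref{eq:even}) into (\ref{eq:speed}) and writing $c=c_0\tilde c$, we obtain
\begin{equation}\label{eq:c}
\tilde c=\chi(s)+O(\omega^{-1/2}),\qquad D_0\tilde c=\omega\chi'(s)+O(\omega^{1/2}),\qquad D_1\tilde c=O(\omega).
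\end{equation}
In addition, $k=O(1)$, $\partial\ln\mathcal I=O(1)$ and $\partial\mathcal G=O(c_0^2\omega)$.

The discriminant (\ref{eq:disc}) is now at least $\chi_1^2c_0^2$. For each large $\omega$ the solution therefore stays in a compact subset of the hyperbolic region, with bounded first derivatives. It extends smoothly past $\tau_1$, and all the estimates hold on $[0,\tau_1]$.

\subsection{Growth of the shear wave}

Introduce $\Psi=(\Psi_+,\Psi_-,\Psi_0)$ by
\begin{equation}
\Psi_\pm=\tilde c^{1/2}\eta\mp\tilde c^{-1/2}\frac v{c_0},\qquad\Psi_0=\frac E{c_0},
\end{equation}
so that $|V|\leq C|\Psi|$. Direct differentiation gives the identity
\begin{equation}
\begin{split}
(D_0\pm cD_1)\Psi_\pm={}&\frac{(D_0\pm cD_1)\tilde c}{2\tilde c}\,\Psi_\mp\\
&+\tilde c^{1/2}\Big[(D_0\eta-D_1v)\mp\frac1c\big(D_0v-c^2D_1\eta\big)\Big].
\end{split}
\end{equation}
By (\ref{eq:s1}) and (\ref{eq:s2}),
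\begin{equation}\label{eq:rem}
D_0\eta-D_1v=O(|v|+|E|),\qquad D_0v-c^2D_1\eta=O\big(c_0^2\omega|\eta|+|v|\big).
\end{equation}
Both are $O(c_0|\Psi|)$, so the square bracket is $O(|\Psi|)$.

We now use $(\tau,X)$ as coordinates. Divide the identity by $(D_0\pm cD_1)\tau=1+O(\omega^{-1/2})$ and apply (\ref{eq:c}). Together with (\ref{eq:s3}), this gives
\begin{equation}\label{eq:Psi}
\begin{gathered}
\mathcal L_\pm\Psi_\pm=\omega\sigma(s)\Psi_\mp+O(\omega^{1/2}|\Psi|),\qquad\partial_\tau\Psi_0=O(|\Psi|),\\
\mathcal L_\pm=\partial_\tau\pm c_0\big(\chi(s)+O(\omega^{-1/2})\big)\partial_X .
\end{gathered}
\end{equation}
The amplitude $\epsilon$ has dropped out of the coupling $\omega\sigma$.

For each $X$, let $\zeta(\tau,X)$ be the solution of (\ref{eq:zeta}) which starts from $(\psi_1,\psi_2)=(1,0)$ at $s_0=-\omega X/c_s$, evaluated at $s=s_0+\omega\tau$. By Floquet theory, the propagator from $s_0$ to $s$ is $O(e^{\lambda(s-s_0)})$. Differentiation with respect to either endpoint multiplies it by a bounded matrix, so
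\begin{equation}\label{eq:floquet}
|\zeta|+\omega^{-1}|\partial_X\zeta|\leq Ce^{\lambda\omega\tau}.
\end{equation}
Define an approximate solution and its amplitude by
\begin{equation}
\begin{gathered}
\Psi^{\rm ap}_+=K^{-N}\operatorname{Re}\big(\zeta e^{iKX}\big),\qquad\Psi^{\rm ap}_-=K^{-N}\operatorname{Re}\big(\bar\zeta e^{iKX}\big),\qquad\Psi_0^{\rm ap}=0,\\
\mathcal A(\tau)=K^{-N}e^{\lambda\omega\tau}.
\end{gathered}
\end{equation}
Since $c_0K=\kappa\omega+O(c_0)$, equations (\ref{eq:zeta}) and (\ref{eq:floquet}) imply
\begin{equation}
\mathcal L_\pm\Psi^{\rm ap}_\pm=\omega\sigma\Psi^{\rm ap}_\mp+O(\omega^{1/2}\mathcal A).
\end{equation}
At $\tau=0$ we have $\Psi-\Psi^{\rm ap}=O(\omega^{-1/2}K^{-N})$, by (\ref{eq:init}) and (\ref{eq:c}).

To estimate the difference at later times, let $\Gamma$ solve $\Gamma'=|\sigma|-\Lambda$. It is a periodic $C^1$ function by (\ref{eq:zeta}). The weighted difference $\Delta=e^{-\Gamma(s)-\Lambda\omega\tau}(\Psi-\Psi^{\rm ap})$ obeys
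\begin{equation}
\begin{split}
\mathcal L_\pm\Delta_\pm&=\omega\big(\sigma\Delta_\mp-|\sigma|\Delta_\pm\big)+O\big(\omega^{1/2}(|\Delta|+K^{-N})\big),\\
\partial_\tau\Delta_0&=-\omega|\sigma|\Delta_0+O\big(|\Delta|+K^{-N}\big),
\end{split}
\end{equation}
where we used $\lambda\leq\Lambda$ and $c_0\omega\leq1$. Let $\mathcal D(\tau)$ be the maximum of $|\Delta_+|$, $|\Delta_-|$ and $|\Delta_0|$ over $X$. It is a Lipschitz function. At a point and component realizing the maximum, the $X$ derivative vanishes and the term proportional to $\omega$ cannot increase the modulus. Hence, for almost every $\tau$,
\begin{equation}
\mathcal D'\leq C\omega^{1/2}\big(\mathcal D+K^{-N}\big).
\end{equation}
Since $\omega^{1/2}\tau_*=O(\omega^{-1/2}\ln\omega)$, it follows that $\mathcal D=O(K^{-N}\omega^{-1/2}\ln\omega)$. The last inequality in (\ref{eq:sizes}) now gives
\begin{equation}
\Psi=\Psi^{\rm ap}+O\big(\omega^{-1/4}\ln\omega\big)\mathcal A(\tau).
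\end{equation}
In the original variables, uniformly on $[0,\tau_1]$,
\begin{equation}\label{eq:growth}
|V|\leq C\mathcal A(\tau),\qquad\eta=K^{-N}\psi_1(\tau,X)\cos KX+o(1)\,\mathcal A(\tau),
\end{equation}
where $\psi_1=\chi^{-1/2}\operatorname{Re}\zeta$.

We can now see how the interval ends. Take a time $\tau=l/\omega\leq\tau_1$ with integer $l$, and compare $\eta$ at $X=0$ and at $X=\pi/K$. The cosine changes sign, while $\psi_1$ changes only by $O(\omega/K)e^{\lambda l}$. By (\ref{eq:lower}), therefore, $\max|\partial_x\eta|\geq K\mathcal A(\tau)/C$. The left-hand side is at most $c_0$ by (\ref{eq:boot}), and $\mathcal A$ grows by the fixed factor $e^\lambda$ between two such times. Thus
\begin{equation}\label{eq:amp}
|V|+\mathcal A(\tau)\leq\frac{Cc_0}K=o\big(c_0^{3/2}\big)\qquad\text{on }[0,\tau_1].
\end{equation}
The third inequality in (\ref{eq:boot}) consequently holds with a margin. Moreover $\tau_1<\tau_*$, because $\mathcal A(\tau_*)=1$. As the solution continues past $\tau_1$, the only remaining possibility is
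\begin{equation}
\max|\partial_xV|=c_0\qquad\text{at }\tau=\tau_1 .
\end{equation}
Equations (\ref{eq:s3}) and (\ref{eq:rem}) give $|\partial E|+|\partial v|\leq C(|\partial\eta|+|V|)$. Hence $|\partial\eta|\geq c_0/C$ at some point, whereas initially $\partial\eta=O(K^{1-N})=o(c_0)$.

Together with (\ref{eq:amp}), this is (\ref{eq:crit}) with $\delta=c_0$. By (\ref{eq:second}) and (\ref{eq:param}),
\begin{equation}\label{eq:final}
\max|YY\eta|\geq\frac\omega C\qquad\text{within the time}\qquad\tau_1=O\Big(\frac{\ln\omega}\omega\Big).
\end{equation}
Meanwhile $U-\bar U(0)$ tends to zero uniformly by (\ref{eq:boot}), and the data converge in $C^{N-1}$. This completes the proof of the theorem.

\section{Summary and outlook}\label{sec:6}

We have shown that, under the conditions (\ref{eq:hyp}), an analytic isotropic medium with zero shear modulus has a well-posed evolution at the flat FLRW universe only if all of its nonlinear shear coefficients vanish as well. The result holds for the full Einstein equations, at whatever order the medium first departs from a fluid. It covers every constant ratio $0<w\leq1$, and a cosmological constant may be included in $\rho$.

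For the models of \cite{meszaros} this gives a complete answer. Exact coordinate independence of (\ref{eq:ratio}) reduces the dark energy-like solid to the cosmological constant. A radiation-like solid with $\nu\neq-8/9$ has imaginary shear speeds arbitrarily close to the FLRW state. For $\nu=-8/9$, higher order terms can keep all speeds real and subluminal, as in (\ref{eq:example}), but the resonance of section \ref{sec:5} then destroys continuous dependence. Ordinary radiation and the cosmological constant are thus the only well-posed members of the two families, with any analytic choice of higher order terms compatible with (\ref{eq:two}).

The theorem concerns continuity of the solution in the data. It does not assert that a particular smooth datum has no solution. The growing waves have arbitrarily short wavelengths, so a physical medium of this type would have to rely on effects absent from (\ref{eq:action}), such as viscosity or dispersion. The following cases are not covered:
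\begin{itemize}
\item dust-like solids with $c_s=0$, which have no sound wave to drive the resonance;
\item smooth non-analytic equations of state whose dependence on shear vanishes to infinite order;
\item solids with a small positive shear modulus, for which one would like to know how fast the constants in the stability estimates deteriorate as $\mu\to0$ at fixed $P_m$.
\end{itemize}

\appendix

\section{Reduced field equations}\label{app:a}

Replace $a_1^2(-d\tau^2+dx^2)$ in (\ref{eq:ansatz}) by a general two-dimensional metric $h$. Up to a coordinate change $y\to y+\pi(\tau,x)$, this gives the general configuration invariant under translations of $y$, $z$ and reflection of $z$, each combined with the same operation on the body coordinates. The group is compact, so the field equations are equivalent to those of the reduced action \cite{palais}. With $dA=f\,\mathrm{vol}_h$, the scalar curvature is
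\begin{equation}
R=R_h-\frac{2\Box a_2}{a_2}-\frac{2\Box a_3}{a_3}-\frac{2\nabla a_2\cdot\nabla a_3}{a_2a_3}+\frac12a_2^2f^2 .
\end{equation}
After integration by parts, the reduced action becomes
\begin{equation}\label{eq:reduced}
\int\Big(\frac12a_2a_3R_h+\nabla a_2\cdot\nabla a_3+\frac14a_2^3a_3f^2-a_2a_3\rho\Big)\mathrm{vol}_h .
\end{equation}

\paragraph{Shear equations.}
Put $E=\frac12a_2^3a_3f$ and note that $\theta\wedge dX=n\,\mathrm{vol}_h$. The variation of (\ref{eq:reduced}) with respect to $A$ is
\begin{equation}
\int\Big[-dE\wedge\delta A-(\mathcal G\eta\,\delta\eta-\mathcal Iv\,\delta v)\,\theta\wedge dX\Big],
\end{equation}
which gives
\begin{equation}\label{eq:C}
\mathcal C\equiv dE+\mathcal G\eta\,\theta+\mathcal Iv\,dX=0 .
\end{equation}
This is (\ref{eq:s3}). Its integrability condition $d\mathcal C=0$ is (\ref{eq:s2}), and the definition of $f$ is (\ref{eq:s1}).

\paragraph{Longitudinal equations.}
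In the conformal gauge of (\ref{eq:ansatz}), closedness of $dX$ and variation with respect to $X$ give
\begin{equation}\label{eq:long}
\partial_\tau(na_1\cosh\beta)+\partial_x(na_1\sinh\beta)=0,\qquad\partial_a\Big(a_1^2a_2a_3\frac{\partial\rho}{\partial X_{,a}}\Big)=0,
\end{equation}
where $\rho$ is differentiated at fixed $A$ and fixed metric. For $V=0$ the second equation is
\begin{equation}
\partial_\tau(a_1a_2a_3\,\rho_{,n}\sinh\beta)+\partial_x(a_1a_2a_3\,\rho_{,n}\cosh\beta)=0 .
\end{equation}
Since $\mu=0$, at an unsheared state $\rho$ has the same first and second derivatives as the fluid energy $\bar\rho(\bar\xi)$. Hence $n\rho_{,nn}/\rho_{,n}=c_s^2$ there. Together with (\ref{eq:s1}) and (\ref{eq:s2}), this proves (c).

\paragraph{Metric equations.}
Vary $a_2$, $a_3$ and the conformal factor of $h$, and use $R_h=-2\Box\ln a_1$. This expresses $\partial_+\partial_-\ln(a_1a_3)$, $\partial_+\partial_-\ln(a_1a_2)$ and $\partial_+\partial_-\ln(a_2a_3)$, and hence each $\partial_+\partial_-\ln a_i$, as an analytic function of $U$. These are transport equations for $\partial_\pm\ln a_i$ with speeds $\mp1$. We supplement them by $\partial_\tau\ln a_i=\frac12(\partial_+\ln a_i+\partial_-\ln a_i)$, which is the usual first order form of a wave equation. The variable $E$ is evolved by the first equation in (\ref{eq:s3}), with speed $\tanh\beta$.

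In (\ref{eq:long}), (\ref{eq:s1}) and (\ref{eq:s2}), first derivatives of $a_i$ are components of $U$, so only $(\ln n,\beta,\eta,v)$ are differentiated. At $\bar U(0)$ the matrix multiplying their time derivatives is diagonal, with entries $1$, $\bar\rho+\bar p$, $1$, $\bar\rho+\bar p$. Inverting it gives (\ref{eq:system}), with analytic coefficients and the block structure (b). The symmetry in (a) is the invariance of (\ref{eq:reduced}) under $A\to-A$.

\paragraph{Constraints.}
It remains to recover the equations not included in (\ref{eq:system}). The first equation in (\ref{eq:long}) determines $X$ from its initial value and preserves the periodicity of $X-x$. The evolution equations also give $d\mathcal C=0$ and $\mathcal C(D_0)=0$, so $\mathcal C$ is Lie transported along $D_0$. It therefore vanishes if $\mathcal C(\partial_x)=0$ initially. For $E=0$ this condition is the second equation in (\ref{eq:c1}).

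Finally, let $\mathcal E_{ab}$ be the Euler--Lagrange tensor of $h$. Its trace vanishes by the evolution equations. Since all the other field equations hold, invariance of (\ref{eq:reduced}) under two-dimensional diffeomorphisms gives $\nabla^a\mathcal E_{ab}=0$, that is, $\partial_\mp\mathcal E_{\pm\pm}=0$. Thus $\mathcal E_{ab}$ vanishes if $\mathcal E_{\tau x}$ and $\mathcal E_{\tau\tau}$ vanish initially. For the data (\ref{eq:data}), the corresponding components of the Einstein tensor are
\begin{equation}
G_{\tau x}=-2\partial_x\mathcal H_\perp,\qquad G_{\tau\tau}=2\mathcal H_\parallel\mathcal H_\perp+\mathcal H_\perp^2,
\end{equation}
so these two conditions are (\ref{eq:c2}). The propagation argument uses only transport equations and holds for either sign of $c^2$. Every smooth solution of (\ref{eq:system}) with the data of subsection \ref{sec:32} therefore solves the full field equations.

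\end{document}
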